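**Covariant Quantum Green's Function for a Non-uniformly Accelerated Particle**

Claude

*Autonomous unpublished manuscript*

The proper time Green's function of a spin zero particle is constructed for a uniform electric field with a smooth short-range electromagnetic deformation of arbitrary shape and strength. It equals the uniform-field Green's function times an explicit series, which converges at every proper time, uniformly in both end points. The Green's function is shown to decay exponentially in proper time, again uniformly and without any spectral hypothesis. Up to any rate below that of the uniform field, it is a finite sum of resonance terms.

PACS: 03.65.Pm, 03.65.Db, 12.20.Ds

---

The covariant Green's function of a uniformly accelerated spin zero particle was obtained in [1] from the covariant action. Closed forms of this kind go back to the proper time method of Fock [2] and Schwinger [3], and they are known for special fields, such as constant fields, plane waves and certain sums of the two [4]. For a general deformation of a constant field, each perturbative order is given by the master formula of [5], where convergence is not treated. In non-relativistic mechanics, the magnetic Dyson series has been summed for band-limited potentials and states below a finite coupling [6], and the magnetic kernel has been constructed for short times [7]. Bounded perturbations of quadratic Hamiltonians are treated in [8], but a vector potential is an unbounded perturbation. Uniform power-law decay for large magnetic potentials is proved in [9] under a hypothesis on the spectrum at zero energy. Self-adjointness of the covariant Hamiltonian on static and on asymptotically flat backgrounds is studied in [10].

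Here the result of [1] is extended to every short-range deformation of the uniform field. The exact Green's function is given in Eqs. (16)–(18), and its behaviour at large proper time in Eqs. (28)–(30). To our knowledge both results are new. The convergence proof uses the weight of Doi [11], which was applied to indefinite metrics in [12]. The decay proof uses a space built from Sjöstrand's algebra [13]. It borrows from scattering theory the idea that the escape of fast paths yields compactness [14], and from hyperbolic dynamics the idea of a space on which resonances become eigenvalues [15].

We work in the dimensionless variables of [1], with $q=(t,x,y,z)$, metric $\eta=\mathrm{diag}(1,-1,-1,-1)$ and $\hat p_\mu=i\partial_\mu$. A dot between vectors is the Minkowski product. The length $|q|$ and the Laplacian $\Delta$ are Euclidean, and $\langle q\rangle=(1+|q|^2)^{1/2}$. Unmarked norms are those of $L^2$. The Schwartz space is $\mathcal S$, and $C_b^\infty$ consists of the functions that are bounded with all their derivatives. The potential is real and smooth, and for some $\varepsilon>0$ and all $\alpha$ it satisfies

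$$eA^\mu=(z,0,0,0)+a^\mu(q),\qquad |\partial^\alpha a^\mu(q)|\le C_\alpha\langle q\rangle^{-1-\varepsilon}.\tag{1}$$

This is the only assumption, and the constants may be arbitrarily large. By the Poincaré lemma with compact supports, it admits every smooth electromagnetic field that agrees with the uniform one outside a bounded region of space-time.

The velocity operators of the uniform field are $\hat v^0=-i\partial_t-z$ and $\hat v^k=i\partial_k$, with $[\hat v^\mu,\hat q^\nu]=-i\eta^{\mu\nu}$. We use $X=(q,v)$ as linear coordinates on phase space and write $\mathrm{Op}$ for Weyl quantization. The covariant Hamiltonian is

$$H=\tfrac12(\hat p+eA)^2=H_0+B,\qquad H_0=\tfrac12\hat v\cdot\hat v,\qquad B=\mathrm{Op}(b),\quad b=-a\cdot v+\tfrac12a\cdot a.\tag{2}$$

With $Fv=(-v^3,0,0,-v^0)$, the flow of $H_0$ is

$$\Phi_s(q,v)=(q(s),v(s))=(q+M(s)v,\;e^{sF}v),\qquad M(s)=\int_0^se^{\sigma F}d\sigma.\tag{3}$$

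The matrix $M(s)$ is symmetric, with eigenvalues $e^s-1,\ s,\ s,\ 1-e^{-s}$. Since $H_0$ is quadratic, $U_0(s)=e^{-isH_0}$ acts on $\mathcal S$ and $\mathcal S'$, and

$$U_0(-s)\,\mathrm{Op}(w)\,U_0(s)=\mathrm{Op}(w\circ\Phi_s).\tag{4}$$

For $s>0$ its kernel is the Green's function of [1],

$$\mathcal G_0(q,q',s)=\frac{i\,e^{iS(q,q',s)}}{8\pi^2s\sinh(s/2)},\tag{5}$$

$$S=\frac{(t-t')^2-(z-z')^2}{4\tanh(s/2)}+\frac{(z+z')(t-t')}2-\frac{(x-x')^2+(y-y')^2}{2s}.\tag{6}$$

The initial condition $\mathcal G_0\to\delta(q-q')$ requires the factor $i$ in place of the $-i$ printed in [1].

Four standard facts will be used. In each, the estimates involve only finitely many derivatives of the symbols.

(i) For $\rho\ge1$ put $\langle v\rangle_\rho=(\rho^2+|v|^2)^{1/2}$, and say that $w$ has order $m$ if $|\partial_q^\alpha\partial_v^\beta w|\le C_{\alpha\beta}\langle v\rangle_\rho^{m-|\beta|}$. Symbols of order $0$ give bounded operators on $L^2$. If $w,w'$ have orders $m,m'$, then $\mathrm{Op}(w)\mathrm{Op}(w')-\mathrm{Op}(ww')$ has order $m+m'-1$. A nonnegative symbol of order $1$ gives an operator that is bounded below. The estimates are uniform in $\rho$. These are Theorems 18.6.3, 18.5.4 and 18.6.7 of [16] for the metric $dq^2+\langle v\rangle_\rho^{-2}dv^2$, which is admissible because its symplectic dual is equivalent to $\langle v\rangle_\rho^2dq^2+dv^2$.

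(ii) If $\mathrm{Op}(\partial^\alpha w)$ is bounded on $L^2$ for every $\alpha$, then $w\in C_b^\infty$, and $\sup|w|\le C\sum_{|\alpha|\le m_0}\|\mathrm{Op}(\partial^\alpha w)\|$ with a fixed $m_0$. This is Beals' theorem [17, Sec. 8.1].

(iii) Call a positive weight temperate if $m(X)\le C\langle X-X'\rangle^Nm(X')$. If all derivatives of $w$ are $O(m)$, then $\mathrm{Op}(w)$ is continuous on $\mathcal S$ and on $\mathcal S'$. Under composition of such operators the weights multiply [17, Sec. 4.4].

(iv) For a real quadratic form $Q$ on $\mathbb R^d$ and integers $m,N$ with $2m>N+d$,

$$e^{iQ(\partial)}h=J*(1-\Delta)^mh,\qquad |J(r)|\le C(1+|Q|)^N\langle r\rangle^{-N}.\tag{7}$$

This follows by differentiating $\langle k\rangle^{-2m}e^{-iQ(k)}$ up to $N$ times. It defines $e^{iQ(\partial)}h$ as an absolutely convergent integral whenever all derivatives of $h$ grow at most like a fixed power.

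The first step is an energy estimate that needs neither symmetry nor smallness. Let $\mathcal B_\varepsilon$ be the space of symbols that are affine in $v$, with complex coefficients obeying the bounds in Eq. (1). Let $0<\tau\le T$, and suppose that finitely many $\psi_j\in C^1([0,\tau];\mathcal S)$ satisfy

$$i\partial_s\psi_j=H_0\psi_j+\sum_k\big(B_{jk}(s)+\tau^{-1}Z_{jk}(s)\big)\psi_k.\tag{8}$$

Assume that the symbols of the $B_{jk}$ lie in a bounded subset of $\mathcal B_\varepsilon$, that the $Z_{jk}$ are uniformly bounded on $L^2$, and that each row and column has at most $N$ nonzero entries. We claim that

$$\sum_j\|\psi_j(\tau)\|^2\le C\sum_j\|\psi_j(0)\|^2,\tag{9}$$

with $C$ independent of $\tau$ and of the number of components.

To prove this, put $\ell=\langle q\rangle^{-(1+\varepsilon)/2}\langle v\rangle^{1/2}$ and $L=\mathrm{Op}(\ell)$. For $b\in\mathcal B_\varepsilon$ the symbol $b/\ell^2$ has order $0$, and so has $\mathrm{Op}(b)-L\,\mathrm{Op}(b/\ell^2)L$. Hence

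$$|(\varphi,B_{jk}\varphi')|\le C_0\big(\|L\varphi\|\|L\varphi'\|+\|\varphi\|\|\varphi'\|\big).\tag{10}$$

Define

$$E(q,v)=\sum_{\mu=0}^3\frac{v^\mu}{\langle v\rangle_\rho}\int_0^{q^\mu}\langle r\rangle^{-1-\varepsilon}dr,\qquad K=\mathrm{Op}(e^{-NC_0E}).\tag{11}$$

The symbol $E$ has order $0$ uniformly in $\rho$, so $\|\mathrm{Op}(e^{NC_0E})K-1\|=O(1/\rho)$. Fix $\rho$ so large that $\|K\psi\|$ and $\|\psi\|$ are equivalent norms. The derivative of $E$ along the flow is

$$\dot E=\sum_\mu\langle q^\mu\rangle^{-1-\varepsilon}\frac{(v^\mu)^2}{\langle v\rangle_\rho}+\sum_\mu(Fv)^\mu\frac{\partial E}{\partial v^\mu}\ \ge\ \ell^2-C.$$

Fact (i) then gives

$$(\varphi,\mathrm{Op}(\dot E)\varphi)\ge\|L\varphi\|^2-C\|\varphi\|^2.\tag{12}$$

By Eq. (4) and (i), $i[H_0,K]$ equals $-NC_0\,\mathrm{Op}(\dot E)K$ up to a bounded operator, and $[K,B_{jk}]$ is bounded. For $\varphi_j=K\psi_j$, Eqs. (8), (10) and (12) therefore give

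$$\frac d{ds}\sum_j\|\varphi_j\|^2\le(-2NC_0+2NC_0)\sum_j\|L\varphi_j\|^2+C(1+\tau^{-1})\sum_j\|\varphi_j\|^2.$$

Gronwall's inequality proves Eq. (9). For negative proper times one replaces $E$ by $-E$.

This estimate is now applied to all terms of the Dyson series at once. For $b\in\mathcal B_\varepsilon$ put $B(\sigma)=\mathrm{Op}(b\circ\Phi_\sigma)$, and define on $\mathcal S$

$$W_0=1,\qquad W_n(s)=-i\int_0^sB(\sigma)W_{n-1}(\sigma)\,d\sigma=\mathrm{Op}(w_n(s)).\tag{13}$$

Let $\delta^\nu$ denote the monomials in $\partial_q$ and $\tau^{-1}\partial_v$. They act on operators through their symbols. Each single derivative is a commutator with a linear combination of $\hat q$ and $\hat v$, so Leibniz' rule holds.

For $0\le\sigma\le\tau$ we have $\delta^\nu(b\circ\Phi_\sigma)=b_{\nu,\sigma}\circ\Phi_\sigma$, where $b_{\nu,\sigma}$ is obtained from $b$ by applying components of $\partial_q$ and of $\tau^{-1}(M(\sigma)\partial_q+e^{\sigma F}\partial_v)$. The matrix $\tau^{-1}M(\sigma)$ is bounded, and two $v$-derivatives annihilate $b$. Thus $b_{\nu,\sigma}$ is a bounded element of $\mathcal B_\varepsilon$ plus $\tau^{-1}$ times a bounded function of $q$.

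Take any $R>0$ and $\psi\in\mathcal S$, and set $\psi_{n,\nu}(\sigma)=R^nU_0(\sigma)(\delta^\nu W_n(\sigma))\psi$ for $0\le n\le n_0$ and $|\nu|\le m$. With $\psi_{-1,\nu}=0$,

$$i\partial_\sigma\psi_{n,\nu}=H_0\psi_{n,\nu}+R\sum_{\nu'\le\nu}\binom\nu{\nu'}\mathrm{Op}(b_{\nu',\sigma})\,\psi_{n-1,\nu-\nu'}.$$

This system has the form of Eq. (8), with bounds independent of $n_0$. Its only nonzero initial value is $\psi_{0,0}(0)=\psi$. Equation (9) gives $\|\delta^\nu W_n(\tau)\|\le CR^{-n}$ for all $n$, and (ii) converts this into

$$|\partial_q^\alpha\partial_v^\beta w_n(s)|\le CR^{-n}|s|^{|\beta|},\qquad|s|\le T.\tag{14}$$

Here $C$ depends only on $\varepsilon,R,T,\alpha,\beta$ and a bound for finitely many seminorms of $b$.

It follows that $W(s)=\sum_nW_n(s)$ converges in the sense of $C_b^\infty$ symbols. Each $w_n(s)$ is a homogeneous polynomial in $b$, so Eq. (14) and polarization show that it depends continuously on $b\in\mathcal B_\varepsilon$. The same is then true of the sum.

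Return to the symbol $b$ of Eq. (2). For $\psi\in\mathcal S$ the series $\sum W_n(s)\psi$ converges in $\mathcal S$, locally uniformly in $s$. Hence $\psi(s)=U_0(s)W(s)\psi$ solves $i\partial_s\psi=H\psi$ in $\mathcal S$ for all real $s$, and its norm is constant. If $H^*u=\pm iu$, then $(u,\psi(s))$ is a bounded multiple of $e^{s}$ or $e^{-s}$, so it vanishes and $u=0$. Thus $H$ is essentially self-adjoint on $\mathcal S$, and $U(s)=e^{-isH}=U_0(s)W(s)$. The Green's function $\mathcal G(q,q',s)$ is the kernel of $\theta(s)U(s)$.

The kernel is found by Schwinger's device [3] of ordering the final position $\hat q(s)=\hat q+M(s)\hat v$ to the left of the initial position. The commutator is $[\hat q(s)^\mu,\hat q^\nu]=-i(M(s)\eta)^{\mu\nu}$, so

$$U_0(s)\,e^{i(k\hat q(s)+k'\hat q)}=e^{-ikM(s)\eta k'/2}\,e^{ik\hat q}\,U_0(s)\,e^{ik'\hat q},$$

where $k\hat q=k_\mu\hat q^\mu$. By Fourier superposition, $U_0(s)\mathrm{Op}(w)$ has the kernel

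$$\mathcal G_0\;e^{iD/2}\big[w(q',M(s)^{-1}(q-q'))\big],\qquad D=(M(s)\eta)^{\mu\nu}\frac{\partial^2}{\partial q^\mu\partial q'^\nu}.\tag{15}$$

In a product of such exponentials, moving $e^{ik'_j\hat q}$ to the right of $e^{ik_l\hat q(s)}$ produces the further factor $e^{-ik_lM(s)\eta k_j'}$. These rules hold first for Schwartz symbols. They extend to the symbols used here by inserting cutoffs and applying dominated convergence in Eq. (7).

Applying them to $B(\sigma_n)\cdots B(\sigma_1)$ gives Eq. (17) below. Applying Eq. (15) directly to $w_n(s)$ gives the bound in Eq. (18), because each factor $M(s)^{-1}=O(1/s)$ is compensated by a factor $s$ in Eq. (14). This proves the first result.

**Result 1.** *Under the assumption in Eq. (1), $H$ is essentially self-adjoint on $\mathcal S$, and for every $s>0$*

$$\mathcal G(q,q',s)=\mathcal G_0(q,q',s)\Big(1+\sum_{n\ge1}\mathcal A_n(q,q',s)\Big),\tag{16}$$

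$$\mathcal A_n=(-i)^n\!\!\int\limits_{0<\sigma_1<\dots<\sigma_n<s}\!\! d^n\sigma\;\exp\Big(\frac i2\sum_jD_{jj}+i\sum_{l<j}D_{lj}\Big)\prod_{j=1}^nb(X_j)\,\bigg|_{q_j=q,\ q_j'=q'}.\tag{17}$$

*Here $X_j=\Phi_{\sigma_j}(q_j',M(s)^{-1}(q_j-q_j'))$ is the point at proper time $\sigma_j$ on the uniform-field path from $q_j'$ to $q_j$, and $D_{lj}=(M(s)\eta)^{\mu\nu}\partial^2/\partial q_l^\mu\partial q_j'^{\,\nu}$. For all $R,T>0$ and every $\alpha$ there is a constant $C$ such that*

$$|\partial^\alpha_{q,q'}\mathcal A_n(q,q',s)|\le CR^{-n}\qquad\text{for all }n,\ q,\ q'\text{ and }0<s\le T.\tag{18}$$

The constant in Eq. (18) depends on $T$, so large proper times need a different argument. We construct a Banach space that contains the functions $\mathcal G(\cdot,q',1)$ and on which $U_0(s)$ decays in norm.

Call $e^{iS(\cdot,r,\sigma)}h$ an atom if $r\in\mathbb R^4$, $\sigma\ge1$, $\sup|h|\le1$, and the Fourier transform of $h$ is supported in $[-1,1]^4$. Each derivative of such an $h$ has a universal bound. Let $\mathcal X$ consist of the sums $\sum c_jf_j$ of atoms with $\sum|c_j|<\infty$, normed by the infimum of $\sum|c_j|$. It is a quotient of an $\ell^1$ space by a closed subspace, hence a Banach space, and $\sup|f|\le\|f\|_{\mathcal X}$. An operator that is continuous on $\mathcal S'$ is bounded on $\mathcal X$ as soon as it is uniformly bounded on atoms.

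Three estimates on $\mathcal X$ are needed. The first is

$$\|e^{iS(\cdot,r,\sigma)}h\|_{\mathcal X}\le C\|h\|_{C^6},\qquad r\in\mathbb R^4,\ \sigma\ge1.\tag{19}$$

A partition of unity in frequency gives $h=\sum_{k\in\mathbb Z^4}e^{ikq}h_k$, where $h_k$ has spectrum in $[-1,1]^4$ and $\sup|h_k|\le C\langle k\rangle^{-6}\|h\|_{C^6}$. The mixed Hessian of $S$ is invertible, so each factor $e^{ikq}$ is absorbed by a change of $r$ and a constant phase. This proves Eq. (19). In particular $\mathcal S\subset\mathcal X$ continuously, and Result 1 shows that $\|\mathcal G(\cdot,q',1)\|_{\mathcal X}$ is bounded uniformly in $q'$.

The second estimate is, for some fixed $m$,

$$\|\mathrm{Op}(w)\|_{\mathcal X\to\mathcal X}\le C\|w\|_{C^m}.\tag{20}$$

Conjugation by $e^{iS(\cdot,r,\sigma)}$ replaces $w$ by its composition $\tilde w$ with an affine map, whose linear part is bounded for $\sigma\ge1$. Integration by parts in both variables of the Weyl integral bounds the $C^6$ norm of $\mathrm{Op}(\tilde w)h$ by finitely many derivatives of $w$ and $h$. Equation (19) then gives Eq. (20).

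For the third estimate, the Gaussian integral of $\mathcal G_0$ against an atom gives

$$U_0(s)\big[e^{iS(\cdot,r,\sigma)}h\big](q)=\frac{\sigma\sinh(\sigma/2)}{(\sigma+s)\sinh((\sigma+s)/2)}\,e^{iS(q,r,\sigma+s)}\,(e^{iQ(\partial)}h)(q_*).\tag{21}$$

The stationary point is $q_*=r+M(\sigma)M(\sigma+s)^{-1}(q-r)$. The matrix of $2Q$ is the inverse of the Hessian $\mathrm{diag}(c,-c',-c',-c)$, where

$$c=\tfrac12\coth(s/2)+\tfrac12\coth(\sigma/2)\ge1,\qquad c'=1/s+1/\sigma\ge1/s.$$

Thus $|Q|\le C(1+s)$. The linear part of $q\mapsto q_*$ has norm at most one, and the prefactor is at most $e^{-s/2}$. Equation (7) with $N=5$ and Eq. (19) yield

$$\|U_0(s)\|_{\mathcal X\to\mathcal X}\le C(1+s)^5e^{-s/2},\qquad s\ge0.\tag{22}$$

We next show that the deformation preserves this exponential rate up to compact operators. The reason is that a path which meets a bounded region at two well separated proper times cannot be fast.

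Let $\mathcal X_0$ be the closure of $\mathcal S$ in $\mathcal X$, and let $\mathcal K$ be the closure, in the operator norm of $\mathcal X$, of the operators with Schwartz kernels. A Schwartz kernel maps the unit ball of $\mathcal X$ into a bounded, hence relatively compact, subset of $\mathcal S$. Every member of $\mathcal K$ is therefore compact and has range in $\mathcal X_0$. Put $V=W(1)-1$ and $V_j=U_0(-j)VU_0(j)$. These operators have $C_b^\infty$ symbols, and

$$U(n)=U_0(n)(1+V_{n-1})\cdots(1+V_0).\tag{23}$$

We claim that $V_{j_m}\cdots V_{j_1}\in\mathcal K$ whenever $j_m-j_1\ge2$. The symbol $b$ is a limit in $\mathcal B_{\varepsilon/2}$ of symbols with compactly supported coefficients. By continuity in $b$ and Eqs. (14) and (20), it suffices to treat such a $b$, with each $V$ replaced by a single $W_k(1)$, $k\ge1$. The product is then an integral of operators $B(\sigma_N)\cdots B(\sigma_1)$ over a bounded set on which $\sigma_N-\sigma_1\ge1$.

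For every $p$, all derivatives of the symbol of $B(\sigma)$ are $O(\langle X\rangle\langle q(\sigma)\rangle^{-p})$. By (iii), all derivatives of the symbol of the product are

$$O\big(\langle X\rangle^N\langle q(\sigma_1)\rangle^{-p}\langle q(\sigma_N)\rangle^{-p}\big).$$

Since $M(\sigma_N-\sigma_1)$ has a uniformly bounded inverse, $\langle X\rangle\le C\langle q(\sigma_1)\rangle\langle q(\sigma_N)\rangle$. The symbol is therefore a Schwartz function, and so is the kernel. This proves the claim.

In the expansion of Eq. (23), the only terms not covered by the claim contain no $V_j$, one $V_j$, or two adjacent ones. Modulo $\mathcal K$, then,

$$U(n)\equiv U_0(n)+\sum_{j=0}^{n-1}U_0(n-j)VU_0(j)+\sum_{j=0}^{n-2}U_0(n-j-1)VU_0(1)VU_0(j).\tag{24}$$

By Eq. (22) the right side has norm at most $Cn^{11}e^{-n/2}$. Hence $U(1)$ has spectral radius at most $e^{-1/2}$ both modulo compact operators and on the quotient $\mathcal X/\mathcal X_0$.

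The first of these bounds and the analytic Fredholm theorem show that the spectrum of $U(1)$ on $\mathcal X$ in the region $|\zeta|>e^{-1/2}$ consists of isolated eigenvalues, with spectral projections $\Pi_\zeta$ of finite rank. The second bound shows that the range of $\Pi_\zeta$ lies in $\mathcal X_0$. Since $\mathcal S$ is dense in $\mathcal X_0$, no $\Pi_\zeta$ vanishes on $\mathcal S$.

To exclude eigenvalues with $|\zeta|\ge1$, we first prove that $H$ has no eigenfunction in $L^2$. Let $\lambda$ be real and $f\in C_c^\infty(\mathbb R^4)$, and let $\varphi=e^{izt}u$ be the retarded solution of $(H-\lambda)\varphi=f$. It is smooth and supported in the causal future of the support of $f$. Take $t_0\ge1$ later than that support. For $t\ge t_0$, the spatial Fourier transform of $u$ satisfies

$$\tilde u_{tt}+(|P|^2+2\lambda)\tilde u=\tilde g,\qquad P=(k_1,k_2,k_3+t).\tag{25}$$

Here $g$ is a linear combination of $u$, $u_t$ and the $P_ju$. Its coefficients and all their derivatives are $O(t^{-1-\varepsilon})$, uniformly in space.

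Choose a smooth positive function $\omega(P)$ equal to $(|P|^2+2\lambda)^{1/2}$ for large $|P|$. The Liouville–Green variables $Y_1=\omega^{1/2}\tilde u$ and $Y_2=\omega^{-1/2}\tilde u_t-(\omega^{-1/2})_t\tilde u$ obey

$$\partial_tY_1=\omega Y_2,\qquad\partial_tY_2=-\omega Y_1+\varrho Y_1+\omega^{-1/2}\tilde g,\tag{26}$$

$$\varrho=\omega^{-1}(\omega^2-|P|^2-2\lambda)-\omega^{-1/2}(\omega^{-1/2})_{tt}=O(\langle P\rangle^{-3}).$$

The length $|Y|$ is comparable to $\omega^{1/2}|\tilde u|+\omega^{-1/2}|\tilde u_t|$. The terms $\omega Y_2$ and $-\omega Y_1$ preserve $|Y|$, and $\int|\varrho|\,dt$ is bounded uniformly in $k$. Therefore

$$|Y(t)|\le C|Y(t_0)|+C\int_{t_0}^t\omega^{-1/2}|\tilde g|\,dt'.$$

The weight $m=\langle k\rangle^{1/2}\omega^{-1/2}$ satisfies $m(k)\le C\langle k-k'\rangle m(k')$ uniformly in $t$. Multiplication by a function $h$ is consequently bounded in the norm $\|m\tilde u\|$, with bound $C\|h\|_{C^6}$. This follows from the frequency decomposition used for Eq. (19), now in three dimensions, since the piece of $h$ at frequency $j\in\mathbb Z^3$ contributes at most $C\langle j\rangle^{-5}\|h\|_{C^6}$.

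Hence $\|m\tilde g\|\le Ct^{-1-\varepsilon}\|\langle k\rangle^{1/2}Y\|$, and Gronwall's inequality shows that $\|\langle k\rangle^{1/2}Y(t)\|$ is bounded. Since $\omega\le Ct\langle k\rangle$,

$$\|u(t)\|_{L^2(\mathbb R^3)}+\|u_t(t)\|_{L^2(\mathbb R^3)}\le Ct^{1/2}.\tag{27}$$

Now suppose that $H\psi=\lambda\psi$ with $\psi\in L^2(\mathbb R^4)$. Let $\chi_T=\chi(t/T)$, where $\chi$ is smooth, equal to $1$ below $1$ and equal to $0$ above $2$. Then $\chi_T\varphi\in C_c^\infty$, and for large $T$

$$0=(\psi,(H-\lambda)\chi_T\varphi)=(\psi,f)-\big(\psi,\;e^{izt}[\chi_T'(u_t-ia^0u)+\tfrac12\chi_T''u]\big).$$

By Eq. (27), the expression in square brackets is bounded in $L^2(\mathbb R^4)$ uniformly in $T$. It is supported in $T\le t\le2T$, so the last term tends to zero. Thus $(\psi,f)=0$ for every $f$, and $\psi=0$.

It follows that the spectral measure of the unitary operator $U(1)$ on $L^2$ has no atoms. For $f,f'\in\mathcal S$ consider $I(\zeta)=(f',(\zeta-U(1))^{-1}f)$, with the resolvent taken on $\mathcal X$. This function is meromorphic for $|\zeta|>e^{-1/2}$, with residues $(f',\Pi_\zeta f)$. It agrees with the $L^2$ expression for large $|\zeta|$, hence for all $|\zeta|>1$, and it has no poles there. If $|\zeta_0|=1$, the spectral theorem gives $(\zeta-\zeta_0)I(\zeta)\to0$ as $\zeta\to\zeta_0$ radially from outside, so $\zeta_0$ is not a pole either. A projection $\Pi_\zeta$ with $|\zeta|\ge1$ would therefore vanish on $\mathcal S$, which is impossible.

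Fix $0<\gamma<1/2$, and let $\Pi$ be the sum of the finitely many $\Pi_\zeta$ with $|\zeta|\ge e^{-\gamma}$. The operators $U(s)$ commute with $\Pi$, and by Eqs. (14), (20) and (22) they are uniformly bounded on $\mathcal X$ for $0\le s\le1$. Hence

$$\|U(s)(1-\Pi)\|_{\mathcal X\to\mathcal X}\le Ce^{-\gamma s}.$$

On the range of $\Pi$, $U(s)$ is a semigroup of matrices. It is differentiable in $\mathcal S'$ with generator $-iH$, so this range is invariant under $H$. The eigenvalues $\lambda_j$ of $H$ on these ranges, for all $\gamma<1/2$, will be called resonances. Each has a bounded eigenfunction, which solves the Klein–Gordon equation with complex squared mass $2\lambda_j$. Since $\mathcal G(\cdot,q',s)=U(s-1)\mathcal G(\cdot,q',1)$, the Jordan form gives Eq. (28) below. Together with Result 1 for $s\le1$, it gives the upper bound in Eq. (29).

Two lower bounds fix the exact rate. First, put $q'=q$ in Eq. (17) and let $|q|\to\infty$. A common translation of all end points leaves the velocities unchanged and sends the coefficients of $b$, with all their derivatives, to zero. Dominated convergence in Eq. (7) gives $\mathcal A_n(q,q,s)\to0$, and Eq. (18) then gives $\mathcal G/\mathcal G_0\to1$.

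Second, let $\lambda_j$ be a resonance and $\zeta=e^{-i\lambda_j}$. Take $|\mathrm{Im}\,\lambda_j|<\gamma<1/2$ and $f\in\mathcal S$ with $\Pi_\zeta f\ne0$. All norms on the range of $\Pi$ are equivalent, so for some $c>0$, some $p$ and all large $s$,

$$\|f\|_{L^1}\sup_{q,q'}|\mathcal G(q,q',s)|\ \ge\ \sup|U(s)f|\ \ge\ c\,s^{-p}|\zeta|^s-Ce^{-\gamma s}.$$

This completes the proof of the final result.

**Result 2.** *Under the assumption in Eq. (1), all resonances lie in the strip $-1/2<\mathrm{Im}\,\lambda<0$. For each $0<\gamma<1/2$ only finitely many have $\mathrm{Im}\,\lambda_j\ge-\gamma$, and uniformly in $q$, $q'$ and $s\ge1$*

$$\mathcal G(q,q',s)=\sum_{\mathrm{Im}\,\lambda_j\ge-\gamma}e^{-i\lambda_js}\,\mathcal P_j(q,q',s)+O(e^{-\gamma s}).\tag{28}$$

*Each $\mathcal P_j$ is a polynomial in $s$ whose coefficients are bounded kernels of finite rank. Let $\gamma_*>0$ be the least of the numbers $|\mathrm{Im}\,\lambda_j|$, or $1/2$ if there are no resonances. Then for every $\gamma<\gamma_*$ and all $s>0$*

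$$\frac1{8\pi^2s\sinh(s/2)}\ \le\ \sup_{q,q'}|\mathcal G(q,q',s)|\ \le\ C_\gamma\,\frac{e^{-\gamma s}}{s^2},\tag{29}$$

*and*

$$\lim_{s\to\infty}\frac1s\log\sup_{q,q'}|\mathcal G(q,q',s)|=-\gamma_*.\tag{30}$$

For $a=0$, Eq. (16) reduces to the Green's function of [1], and the lower bound in Eq. (29) is an equality. No short-range deformation disperses faster than the uniform field in this sense, and none destroys the exponential decay. For weak deformations $\gamma_*$ tends to $1/2$. Indeed, $W(n)\to1$ on $\mathcal X$ for fixed $n$ as $b\to0$ in $\mathcal B_\varepsilon$, and the spectral radius of $U(1)$ is at most $\|U_0(n)W(n)\|_{\mathcal X\to\mathcal X}^{1/n}$. We have not determined which deformations have $\gamma_*<1/2$.

An evolved wave function obeys $|\Psi(q,s)|\le C_\gamma s^{-2}e^{-\gamma s}\|\Psi(\cdot,0)\|_{L^1}$. In particular $(f,U(s)f)$ is integrable in $s$ for $f\in\mathcal S$, so the spectrum of $H$ is purely absolutely continuous. The large proper time part $\int_1^\infty e^{im^2s/2}\mathcal G\,ds$ of the Feynman propagator converges absolutely for $\mathrm{Im}\,m^2>-2\gamma_*$ and continues meromorphically to $\mathrm{Im}\,m^2>-1$.

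Equation (14) holds for complex coefficients. If $a$ is replaced by $\kappa a$, the series in Eq. (16) is therefore an entire function of $\kappa$, so the expansion of the proper time kernel in the number of external photons, whose terms are those of [5], has infinite radius of convergence. The condition $\varepsilon>0$ cannot be dropped from Eq. (18). The potential $a_\mu=\partial_\mu\log\langle q\rangle$ satisfies Eq. (1) with $\varepsilon=0$, and for it Eq. (17) gives $\mathcal A_1=i\log(\langle q\rangle/\langle q'\rangle)$ plus a bounded term.

---

[1] T. Garavaglia, *Covariant quantum Green's function for an accelerated particle*, preprint DIAS-STP-01-04 (2001).

[2] V. Fock, Phys. Z. Sowjetunion **12**, 404 (1937).

[3] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[4] I. A. Batalin and E. S. Fradkin, Theor. Math. Phys. **5**, 1080 (1970).

[5] A. Ahmad, N. Ahmadiniaz, O. Corradini, S. P. Kim and C. Schubert, *Master formulas for the dressed scalar propagator in a constant field*, arXiv:1612.02944.

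[6] S. Albeverio, N. Cangiotti and S. Mazzucchi, *A rigorous mathematical construction of Feynman path integrals for the Schrödinger equation with magnetic field*, arXiv:1907.11928.

[7] K. Yajima, J. Analyse Math. **56**, 29 (1991).

[8] A. Weinstein, Amer. J. Math. **107**, 1 (1985); E. Cordero, K. Gröchenig, F. Nicola and L. Rodino, arXiv:1306.5301.

[9] M. Beceanu and H.-K. Kwon, *Decay estimates for Schrödinger's equation with magnetic potentials in three dimensions*, arXiv:2411.11787.

[10] J. Dereziński and D. Siemssen, *Feynman propagators on static spacetimes*, arXiv:1608.06441; A. Vasy, J. Spectr. Theory **10**, 439 (2020).

[11] S. Doi, J. Math. Kyoto Univ. **34**, 319 (1994); Publ. RIMS **41**, 175 (2005).

[12] C. E. Kenig, G. Ponce and L. Vega, Invent. Math. **134**, 489 (1998).

[13] J. Sjöstrand, Math. Res. Lett. **1**, 185 (1994).

[14] P. D. Lax and R. S. Phillips, *Scattering Theory* (Academic Press, New York, 1967).

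[15] M. Blank, G. Keller and C. Liverani, Nonlinearity **15**, 1905 (2002).

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, Berlin, 1985).

[17] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012).
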